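# Evading detection by mobile nodes beyond the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodes are placed in $\mathbb R^d$ according to a Poisson point process of intensity $\lambda$, move as independent Brownian motions, and detect everything within distance $r$. A target that knows all their paths tries to remain undetected. Stauffer proved that this problem has a finite critical intensity $\lambda_{\rm t}$. He conjectured that $\lambda_{\rm t}$ is strictly larger than the intensity $\lambda_{\rm c}$ at which the undetected region ceases to percolate. We prove this inequality in every dimension $d\ge2$. Thus there are intensities at which the target is enclosed by the nodes at every instant and can still escape with positive probability. The proof uses noise sensitivity to amplify critical connection probabilities, and a renormalization argument in which the passage of time replaces sprinkling.

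## 1. Introduction

Fix $d\ge 2$ and $r>0$. Start an independent standard Brownian motion from each point of a Poisson point process of intensity $\lambda$ in $\mathbb R^d$. We call these particles *nodes* and write $\Pi_s$ for their positions at time $s$. The process $(\Pi_s)$ is stationary [20]. Each node detects the closed ball of radius $r$ around it, which leaves the *vacant set*
$$V_s=\mathbb R^d\setminus\bigcup_{x\in\Pi_s}B(x,r).$$
There is $\lambda_{\rm c}\in(0,\infty)$ such that, almost surely, $V_0$ has an unbounded component if $\lambda<\lambda_{\rm c}$ and has none if $\lambda>\lambda_{\rm c}$; see [15].

### Detection time

A *trajectory* is a continuous function $h:[0,\infty)\to\mathbb R^d$ with $h(0)=0$. It is *undetected up to time $t$* if $h(s)\in V_s$ for all $s\le t$. Let $\rho_t(\lambda)$ be the probability that such a trajectory exists, and set
$$\rho(\lambda)=\lim_{t\to\infty}\rho_t(\lambda),\qquad \lambda_{\rm t}=\sup\{\lambda:\rho(\lambda)>0\}.$$
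Stauffer [19] proved that $\lambda_{\rm c}\le\lambda_{\rm t}<\infty$. The first assertion of his Conjecture 1 is that $\lambda_{\rm c}<\lambda_{\rm t}$, so that the detection transition differs from the static one. Our main result confirms this.

**Theorem 1.1.** *For all $d\ge2$ and $r>0$, we have $\lambda_{\rm c}<\lambda_{\rm t}$.*

*Moreover, for every $v>0$ there are $\lambda>\lambda_{\rm c}$ and $a<\infty$ such that the following has positive probability. For every $t$, some trajectory $h$ is undetected up to time $t$ and has first coordinate $h_1(s)\ge vs-a$ for all $s\le t$.*

**Remark 1.1.** (i) If $\lambda>\lambda_{\rm c}$, then almost surely all components of $V_s$ are bounded for all $s$ simultaneously. Indeed, for small $\varepsilon$ and then small $s_0$, the nodes that move less than $\varepsilon$ during $[0,s_0]$ have an intensity $\lambda'$ with $\lambda'(r-\varepsilon)^d>\lambda_{\rm c}r^d$. The balls of radius $r-\varepsilon$ around their initial positions are detected throughout $[0,s_0]$. By scaling, the complement of these balls has only bounded components.

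(ii) The proof uses no planar tools, and its main interest lies in dimensions $d\ge3$. It does not require knowing whether $V_0$ percolates at $\lambda_{\rm c}$, and it gives no explicit bound on $\lambda_{\rm t}-\lambda_{\rm c}$.

(iii) The second assertion of Conjecture 1 in [19] concerns the decay of $\rho_t$ above $\lambda_{\rm t}$. We do not address it.

### Proof overview

Waiting lets the target use openings that did not exist when it arrived. However, while it waits, the rest of its intended path is destroyed, and the nodes that blocked it move into other regions. There is no small parameter with which to weigh these effects against each other. We instead verify a finite-size criterion at $\lambda_{\rm c}$ itself.

We first study an idealized model in which the nodes are periodically replaced by an independent copy, and the target survives each replacement for free. We measure the set reached so far by its probability of being connected to a distant boundary. An exploration argument shows that one vacant configuration multiplies this quantity by $g$ with probability at least of order $1/g$. Noise sensitivity turns a short time interval into many more than $g$ effective trials. At well-chosen scales, a bounded number of copies therefore carries the target very far with high probability.

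We then return to the true model. Suppose that the region reached in the past fails to connect to the region from which a given destination can be reached later. We prove that the expected number of places where these regions come close is bounded, uniformly in the scale. On the other hand, a high success probability in the idealized model forces many such places. Neither statement requires a change of intensity. Hence the criterion can be used slightly above $\lambda_{\rm c}$, where it holds by continuity.

### Related work

The model was introduced in [20]. Detection of a target that ignores the nodes is studied in [16], and clairvoyant targets of bounded speed on lattices in [3, 18].

The closest strict inequalities that we know of concern infections. Deshayes and Marchand [6] show that the contact process can survive on slightly subcritical dynamical bond percolation. They use the independence of the edges and an enhancement argument in the spirit of [2]. Gracar [11] shows that an infection carried by Poisson Brownian motions survives below the static threshold when the recovery rate is small.

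We use the revealment inequality of Schramm and Steif [17], with an exploration started from a random surface as in [7]. Noise sensitivity of Boolean models under resampling is proved in [1, 13], and conservative dynamics on lattices are studied in [5, 10]. The renormalization follows the plan of Grimmett and Marstrand [12]. Bounding a number of contacts by a local modification whose location can be recovered is an idea we take from the gluing lemma of [8].

### Organization of the paper

Section 2 proves a mixing estimate. Section 3 treats the idealized model, and Section 4 proves the gluing estimate. Theorem 1.1 is proved in Section 5. Standard tools are stated in the Appendix.

By Brownian scaling we assume $r=1/10$. Constants $c,C$ depend only on $d$. We identify $z\in\mathbb Z^d$ with the *cell* $z+[-\frac12,\frac12]^d$. Distances between cells are measured in the supremum norm, and cells at distance $1$ are *adjacent*. For $A\subset\mathbb Z^d$, let $[A]$ be the union of its cells and $A^{+k}$ its $k$-neighborhood. Let $\Lambda_n=\{-n,\dots,n\}^d$. The paths of the nodes form a Poisson process, whose intensity we denote by $\mu$.

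## 2. Mixing of vacant components

In this section $\lambda=\lambda_{\rm c}$. Fix a box $\Lambda_n$. The *trace* of a component of $V_s\cap[\Lambda_n]$ is the set of cells of $\Lambda_n$ that it meets. A *trace function* is a function of $\Pi_s$ that depends only on the set of traces.

We consider randomized algorithms that examine the nodes one cell at a time. The *revealment* of an algorithm is the maximum over cells of the probability that the cell is examined.

**Proposition 2.1.** *Let $f$ be a trace function determined by an algorithm of revealment $q$. Then, for $0<s\le1$,*
$$\operatorname{Cov}\big(f(\Pi_0),f(\Pi_s)\big)\le Cq\,s^{-2}\,\mathbf E f(\Pi_0)^2 .$$

*Proof.* We first compare Brownian motion with relocation inside cells. Let $P_s$ be the heat semigroup on $L^2(\mathbb R^d)$, and let $S$ average a function over each cell. Concavity of $s\mapsto1-e^{-as}$ gives $I-P_s\ge s(I-P_1)$. The kernel $p_1$ of $P_1$ is bounded below within a cell, so
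$$\langle u,(I-P_1)u\rangle=\tfrac12\iint p_1(x,y)(u(x)-u(y))^2\,dx\,dy\ge c\|u-Su\|^2 .$$
Hence $0\le P_s\le(1-\gamma)I+\gamma S$ with $\gamma=cs$. These inequalities pass to tensor powers. By Lemma A.1,
$$\mathbf E f(\Pi_0)f(\Pi_s)\le\mathbf E f(\Pi_0)f(\Pi'),\tag{2.1}$$
where $\Pi'$ is obtained by moving each node, with probability $\gamma$, to a uniform point of its cell.

Let $\mathsf R$ be this relocation operator, acting on square integrable functions of the configuration $\xi$ in one cell $z$. Let $\mathsf N$ be conditional expectation given the number of nodes $|\xi|$. Given $|\xi|$, the operator $\mathsf R$ resamples independent coordinates with probability $\gamma$. Therefore
$$0\le\mathsf R\le(1-\gamma)I+\gamma\mathsf N .\tag{2.2}$$

We next show that a trace function cannot depend mainly on $|\xi|$. Call $x$ *redundant* for $\xi$ if $x\in B(z,r/2)$, and either $\xi\subset B(z,r/2)$ or the balls of $\xi$ cover $B(z,2r)$. Adding a redundant point changes no trace. In the second case the vacant set is unchanged. In the first case, the balls of other cells miss $B(z,2r)$, and those of $\xi$ form a star-shaped or empty subset of $B(z,3r/2)$. The vacant part of $B(z,2r)$ is then connected both before and after the addition.

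Let $\mathcal H$ be the closed span of the functions $\phi$ that are unchanged by adding a redundant point. For such a $\phi$, let $\psi_k$ and $v_k$ be its mean and variance given $|\xi|=k$. Given $|\xi|=k$, a uniform point of the cell is redundant with probability at least $c$. This holds uniformly in $k$, because the probability of covering $B(z,2r)$ tends to $1$. Consequently
$$(\psi_{k+1}-\psi_k)^2\le C(v_k+v_{k+1}).$$
Let $p_k=\mathbf P(|\xi|=k)$. We have $\sum_{j>k}2^{j-k}p_j\le Cp_{k+1}$ and $p_{k+1}\le Cp_k$. By Cauchy–Schwarz,
$$\operatorname{Var}(\mathsf N\phi)\le\sum_jp_j\sum_{k<j}2^{j-k}(\psi_{k+1}-\psi_k)^2\le C\sum_kp_kv_k .$$
The last sum equals $\operatorname{Var}\phi-\operatorname{Var}(\mathsf N\phi)$. Hence $\operatorname{Var}(\mathsf N\phi)\le(1-c)\operatorname{Var}\phi$ on $\mathcal H$.

Let $\mathsf P$ and $\mathsf E$ be the orthogonal projections onto $\mathcal H$ and onto the constants. By (2.2),
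$$0\le\mathsf{PRP}\le(1-cs)I+cs\,\mathsf E .$$
The function $f$ is fixed by $\mathsf P$ in each cell. Taking the tensor product over cells and using (2.1), we get
$$\operatorname{Cov}\big(f(\Pi_0),f(\Pi_s)\big)\le\sum_{k\ge1}(1-cs)^k\|f^{(k)}\|^2,$$
where $f^{(k)}$ is the part of degree $k$ in the Hoeffding decomposition over cells. Lemma A.2 completes the proof. $\square$

## 3. Space–time percolation with independent layers

Fix $\delta\in(0,1)$. A *layer* is an independent copy of $(\Pi_s)_{0\le s\le\delta}$. A *vacant curve* of a layer is a curve contained in its vacant set at some single time.

Given $b>0$ and $X,Y\subset\mathbb R^d$, a *chain* from $X$ to $Y$ is a nonempty sequence of vacant curves, taken from layers with strictly increasing indices, such that:

- the first curve starts within distance $b$ of $X$;
- each later curve starts within distance $b$ of the end of its predecessor;
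- the last curve ends in $Y$.

**Proposition 3.1.** *There are integers $K_0\ge1$ and $b\ge20$, depending only on $d$, with the following property. For all $\delta,\eta\in(0,1)$ there are arbitrarily large integers $L$, and for each of them a $\lambda\in(\lambda_{\rm c},2\lambda_{\rm c})$, such that whenever*
$$A\subset\mathbb Z^d\cap B(0,L/5),\qquad |A|\ge\sqrt L,\qquad L\le|x|\le3L/2,$$
*the layers $1,\dots,K_0$ contain a chain in $B(0,4L)$ from $A$ to $B(x,L/20)$ with probability at least $1-\eta$.*

It is essential that $K_0$ does not depend on $\delta$ or $\eta$. Until the last paragraph of this section we take $\lambda=\lambda_{\rm c}$.

### 3.1. Choice of scales

Let $\pi(\ell,n)$ be the probability that a curve in $V_0$ joins $[\Lambda_\ell]$ to a cell outside $\Lambda_n$, and let $\pi(n)=\pi(0,n)$. Lemma A.3 gives $\pi(n)\ge cn^{-d}$. Put $D=40d$.

**Lemma 3.2.** *There are arbitrarily large powers of two $n$, $\ell=n^D$ and $R\ge\ell^{D/2}$ such that*
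$$\pi(4R)\ge\pi(n)^{2D^2},\qquad\pi(\ell,R)\le C\pi(\ell,4R).$$

*Proof.* The numbers $a_i=-\log\pi(2^{D^i})$ are positive and at most $CD^i$. Hence $a_{i+2}\le2D^2a_i$ for infinitely many $i$. For such an $i$ take $n=2^{D^i}$. The first inequality then holds whenever $4R\le\ell^D$.

Consider the values $R=4^k\ell^{D/2}$ in this range. There are at least $c\log\ell$ of them, and the product of their ratios $\pi(\ell,R)/\pi(\ell,4R)$ is at most $C\ell^{dD}$. One ratio is therefore at most $C$. $\square$

### 3.2. Growth in one layer

In this subsection assume that $\pi(n)\to0$. Take scales as in Lemma 3.2 and put $\varepsilon=\pi(n)$. Let $\mathcal X$ be the set of cells joined in $V_0$ to a cell outside $\Lambda_{4R}$. For a deterministic set $A$ define
$$M(A)=\mathbf P(A\cap\mathcal X\ne\varnothing).$$
This set function is increasing and subadditive. If $A\supset\Lambda_\ell$, then
$$M(A)\ge\varepsilon^{2D^2},\qquad M(z+\Lambda_\ell)\le\pi(\ell,R)\le CM(A)\quad\text{for }z\in\Lambda_{3R}.\tag{3.1}$$

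Traces are now taken in $\Lambda_{3R}$. Let $\Phi(A)$ be the $2$-neighborhood of the union of $A$ and all traces that meet $A$ at some time in $[0,\delta]$.

**Lemma 3.3.** *Fix $\delta$. Uniformly over $\Lambda_\ell\subset A\subset\Lambda_R$, with probability tending to $1$ as $n\to\infty$,*
$$\Phi(A)\not\subset\Lambda_R\qquad\text{or}\qquad M(\Phi(A))\ge\varepsilon^{-1/10}M(A).$$

*Proof.* Put $g=\varepsilon^{-1/4}$. We may assume that $M(A^{+2})<gM(A)$.

*Step 1: a gain of $g$ has probability at least $1/(2g)$.* Explore $V_0$ starting from $E_0=A$. Given $E_i$, examine the cells of $E_i^{+1}$, which determines $V_0\cap[E_i]$. If a vacant curve in $[E_i]$ joins $[A]$ to a cell outside $E_i$, add one such cell to obtain $E_{i+1}$. Otherwise halt.

Let $\nu$ be the first $i$ with $E_i\not\subset\Lambda_{2R}$ or $M(E_i^{+2})\ge gM(A)$. If $A$ meets $\mathcal X$, then $\nu<\infty$.

The part of a curve after its last visit to $[E_\nu^{+2}]$ is unaffected by the nodes of the examined cells. Hence the conditional probability at step $\nu$ that $A$ meets $\mathcal X$ is at most $M(E_\nu^{+2})$. By (3.1), this is at most $(g+C)M(A)$. Taking expectations gives, for large $n$,
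$$\mathbf P(\nu<\infty)\ge1/(2g).\tag{3.2}$$

*Step 2: small traces.* Call a trace *small* if its diameter is at most $\ell/2$, and *large* otherwise. For $z\in A$, let $U_z$ be the $2$-neighborhood of the union of $\{z\}$ and the small traces containing $z$ at time $0$. This set lies in $z+\Lambda_\ell$ and is determined by the nodes there. Put $Z=M(\bigcup_{z\in A}U_z)$.

Partition $\mathbb Z^d$ into boxes $\beta$ of side $\ell$. Define $Z_\beta$ like $Z$, but omitting all $z\in\beta^{+\ell}$. Then $Z_\beta$ does not depend on the nodes in $\beta$, and (3.1) gives $0\le Z-Z_\beta\le CM(A)$.

The difference $Z-Z_\beta$ is the probability that an independent copy of $\mathcal X$ meets some $U_z$, but only for $z\in\beta^{+\ell}$. Each outcome is counted for at most $3^d$ boxes, so $\sum_\beta(Z-Z_\beta)\le3^dZ$. As for self-bounding functions [4], the Efron–Stein inequality gives
$$\operatorname{Var}Z\le\sum_\beta\mathbf E(Z-Z_\beta)^2\le CM(A)\,\mathbf EZ .$$
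If $\mathbf EZ\ge\sqrt g\,M(A)$, then $Z\ge\frac12\sqrt g\,M(A)$ with probability at least $1-Cg^{-1/2}$, and we are done. Otherwise,
$$\mathbf P\big(Z\ge gM(A)/2\big)\le Cg^{-3/2}.\tag{3.3}$$

*Step 3: large traces.* Let $\mathcal L$ be the union of the large traces that meet $A$. Let $f$ be the indicator of the event that $\mathcal L\not\subset\Lambda_{2R}$ or $M(\mathcal L^{+2})\ge gM(A)/2$. This is a trace function. By (3.2), (3.3) and subadditivity, $\mathbf Ef\ge1/(4g)$.

To determine $f$, choose a uniform residue modulo $\ell/2$. Consider the grid of cells having some coordinate with this residue, and explore from it within $\Lambda_{3R}$ as in Step 1. Every large trace meets the grid, so this determines $f$.

A cell at distance more than $n+1$ from the grid is examined with probability at most $3^d\pi(n)$. The revealment is therefore at most $C(\varepsilon+n/\ell)\le C\varepsilon$.

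Let $J=\int_0^\delta f(\Pi_s)\,ds$. By Proposition 2.1,
$$\operatorname{Var}J\le2\delta\,\mathbf Ef\int_0^\delta\min(1,C\varepsilon s^{-2})\,ds\le C\delta\sqrt\varepsilon\,\mathbf Ef .$$
Thus $\mathbf P(J=0)\le Cg\sqrt\varepsilon/\delta\to0$. The conclusion holds whenever $J>0$. $\square$

### 3.3. Completing the proof of Proposition 3.1

Set $K_1=20D^2+1$, $K_0=K_1+2$ and $b=(2K_1+2)d$.

*Reaching a large distance.* We claim that, along a sequence of powers of two $\ell\to\infty$ and $R\ge\ell^{D/2}$, the following has probability tending to $1$: some chain in $K_1$ layers goes from $B(0,d\ell)$ to distance $R/2$ from the origin.

If $\pi(n)\not\to0$, ergodicity gives $\inf_R\pi(\ell,R)\to1$, and one layer suffices.

Otherwise, let $A_0=\Lambda_\ell$ and $A_j=\Phi(A_{j-1})$, using layer $j$. By Lemma 3.3, (3.1) and $M\le1$, with probability tending to $1$ we have $A_j\not\subset\Lambda_R$ for some $j\le K_1$. By induction, every cell of $A_j$ is within distance $2j$ of $\Lambda_\ell$, or of a cell containing the end of a chain from $\Lambda_\ell$ in the first $j$ layers. The claim follows. Put $L=R/4$.

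*Choosing the direction.* Let $a\in[4L/5,2L]$. Stop a chain at its first point of norm at least $a$. The possible endpoints are covered by $C$ balls $B(y,L/20)$ with $|y|=a$.

For each such $y$, consider the event that a chain inside $B(0,3L)$ joins $B(0,d\ell)$ to $B(y,L/20)$. These events are decreasing, and they have equal probabilities by rotation invariance. Their union has probability tending to $1$. By Harris's inequality, so does each of them, uniformly in $a$.

*Starting from $A$.* Choose $A'\subset A$ with mutual distances larger than $5d\ell$ and $|A'|\ge c\sqrt L\,\ell^{-d}\ge c\ell^{9d}$. Apply the previous step in layers $3,\dots,K_0$, and use Markov's inequality. With probability tending to $1$, at least half of the points $z\in A'$ have a chain in $B(0,4L)$ to $B(x,L/20)$ whose first point $y_z$ is within distance $2d\ell$ of $z$. For each such $z$, choose $u_z$ at distance $d\ell$ from both $z$ and $y_z$.

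Suppose $|u-u'|=d\ell$. By Lemma A.3, rotation invariance and a union bound, a curve in $V_0\cap B(u,d\ell)$ joins $B(u,d)$ to $B(u',1)$ with probability at least $c\ell^{-2d}$. Use this for $(z,u_z)$ in layer $1$ and for $(u_z,y_z)$ in layer $2$. The trials for different $z$ are independent, and each succeeds with probability at least $c\ell^{-4d}$. With probability tending to $1$ one of them succeeds, which gives the required chain.

*Increasing the intensity.* Fix $L$ so that all the failure probabilities are at most $\eta/2$. The events depend only on the nodes whose balls meet $B(0,4L)$ in $K_0$ layers. The law of these nodes is continuous in $\lambda$ in total variation. Hence the failure probabilities are at most $\eta$ for some $\lambda>\lambda_{\rm c}$. $\square$

## 4. Gluing without sprinkling

### 4.1. Routes

Fix an integer $N\ge3$ and parameters $T\in(0,1]$, $\tau=T/N$, $\delta\in(0,\tau/2)$ and $p\in(0,1/(2N))$. The $j$th *window* is $W_j=[j\tau,j\tau+\delta]$. The $j$th *gap* is the interval between $W_j$ and $W_{j+1}$. Declare each pair $(z,j)\in\mathbb Z^d\times\mathbb Z_+$ a *port* with probability $p$, independently of everything else.

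Suppose we are given a scale $L$, closed sets $D_j\subset\mathbb R^d$ and a *source* $\Sigma\subset\mathbb R^d\times W_0$. A *route* is a vacant space–time curve with nondecreasing time. It starts in $\Sigma$ and consists of dash $0$, wait $0$, dash $1$, and so on, ending with a dash.

- *Dash $j$* takes place at a single time in $W_j$. It lies in $D_j$ and has diameter at most $20L$. It may be a single point.
- *Wait $j$* stays in $[z^{+4}]$ for some port $(z,j)$.

Let $F_j$ be the set of cells that meet the spatial projection of $\Sigma$, or a dash of index at most $j$ of some route.

In this section time is restricted to $[0,T]$, $\lambda\in[\lambda_{\rm c},2\lambda_{\rm c}]$, and $B_a=B(0,aL)$. We fix $1\le k\le N-2$ and assume the following.

**(H1)** The nodes consist of a deterministic locally finite family whose balls miss $B_{10}$, and a Poisson process $\omega$ of paths with intensity $\mu'\le\mu$. On paths contained in $B_{10}$ we have $\mu'\ge\mu/2$.

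**(H2)** The source is deterministic and bounded. Either $\Sigma=[\Sigma_0]\times W_0$ for a set of cells with $[\Sigma_0]\subset D_0$, or $\Sigma$ misses $B_{10}\times W_0$. In the second case put $\Sigma_0=\varnothing$.

**(H3)** We have $B_{10}\subset D_k\cap D_{k+1}$. If $j<j'\le k$, every point of $B_{10}$ within supremum distance $4$ of $D_j$ lies in $D_{j'}$.

For sets of cells $A$ and $H$, let $q(A,H)$ be the probability that a layer has a vacant curve in $B_4$ from $[A^{+b}]$ to $[H]$.

**Proposition 4.1.** *For each $N$ there are $T,\delta,p,L_0$ and a function $\varphi$ with $\varphi(\eta)\to0$ as $\eta\to0$, all depending only on $d$ and $N$, such that the following holds. Assume $L\ge L_0$ and (H1)–(H3). Then, for every $H\subset\mathbb Z^d\cap B_5$ and $\eta>0$,*
$$\mathbf P\big(q(F_{k-1},H)\ge1-\eta,\ F_{k+1}\cap H=\varnothing\big)\le\varphi(\eta).$$

### 4.2. Bad cells

A path *touches* a set if its ball meets the set at some time. Its *footprint* is the set of cells it touches. A path is *short* if its diameter is at most $1/10$, and *long* otherwise.

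Divide each cell into subcubes of diameter at most $1/40$. A *guard* of a subcube is a path that starts in it and stays within $1/40$ of its starting point. A guard is short, and its ball always covers the subcube and stays within $1/5$ of it.

To *seal* a cell, add one independent guard, sampled from the normalized intensity, to each of its subcubes that has none. If the guards of a subcube have measure $a$, the resulting law has density at most $1+1/a$. Since $T\le1$, we have $a\ge c$ inside $B_9$. Therefore
$$\text{sealing $m$ given cells of $B_9$ yields a law of density at most }C^m.\tag{4.1}$$

Let $\sigma\le1/10$ be the reciprocal of an integer. A family of paths is *loose* at a cell $z$ if the following holds for every window $W\subset[0,T]$, every $s\in W$ and every point $y$ of $z$ that the family leaves vacant at time $s$. There is $y'\in\sigma\mathbb Z^d$ such that

- $|y-y'|\le1/10$, and the family leaves the segment $[y,y']$ vacant at time $s$;
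- $y'$ is at distance at least $r+\sigma$ from all paths of the family throughout $W$.

Call $z$ *defective* if at least one of the following occurs:

1. a long path of $\omega$ touches $z$;
2. $(z,j)$ is a port for some $j<N$;
3. more than $1/\sigma$ short paths of $\omega$ touch $[z^{+1}]$, or some subfamily of them is not loose at $z$.

A cell is *bad* if it is within distance $b$ of a defective cell. This property is increasing in the paths and the ports.

**Lemma 4.2.** *For every $\kappa>0$, one can choose $T$, and then $p,\sigma,\delta$, so that for every finite $A$,*
$$\mathbf P(\text{all cells of $A$ are bad})\le\kappa^{|A|}.$$

*Proof.* By monotonicity we may take $\mu'=\mu$ and $\lambda=2\lambda_{\rm c}$. Fix a large $\theta$ and a finite set $U$ of cells.

Let $J$ count the successive displacements of size $1/20$ of a Brownian path during $[0,T]$. Then $\mathbf P(J\ge i)\le a_T^i$, where $a_T\to0$ as $T\to0$. A long path has $J\ge1$, and a footprint has at most $C(J+1)$ cells. Given the increments of a path, the starting points from which it touches a given cell have volume at most $C(J+1)$.

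Let $X_1$ count the cells of $U$ with a defect of type 1. The Laplace functional of $\omega$ gives, for small $T$,
$$\log\mathbf Ee^{\theta X_1}\le C|U|\,\mathbf E\big[(J+1)e^{C\theta(J+1)};J\ge1\big]\le|U|.$$

Now fix $T$. We show that the probability of a defect of type 3 tends to $0$ as $\sigma,\delta\to0$. Only finitely many paths touch $[z^{+1}]$. Fix a subfamily and a window, and let $x_i$ be the positions at the start of the window.

Almost surely, no subset of the $x_i$ has a smallest enclosing ball of radius exactly $r$. Let $y_0$ be a point of $z$ at distance at least $r$ from all $x_i$. Then $y_0$ lies outside the convex hull of those $x_i$ at distance exactly $r$. So there is a unit vector $u$ with $\langle u,y_0-x_i\rangle>0$ for all these $i$.

Take $h<1/20$ so small that the segment $[y_0,y_0+hu]$ misses the other balls. Suppose that $y$, $y'$ and the nodes are close enough to $y_0$, $y_0+hu$ and the $x_i$, respectively. Then the distances to the nodes of the first kind increase along $[y,y']$, and the other balls miss this segment. Also, $y'$ is a fixed positive distance from all the balls.

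If instead $y_0$ is at distance less than $r$ from some $x_i$, a neighborhood of $y_0$ stays covered for a positive time. By compactness of the cell, the subfamily is loose for all small $\sigma$ and $\delta$.

Defects of types 2 and 3 are independent over any residue class modulo $5\mathbb Z^d$. Let $X_2$ count the cells of $U$ with such a defect. Hölder's inequality gives $\mathbf Ee^{\theta X_2}\le e^{|U|}$ for small $p,\sigma,\delta$. Hence $\mathbf Ee^{\theta(X_1+X_2)/2}\le e^{|U|}$.

If all cells of $A$ are bad, then $U=A^{+b}$ contains at least $(2b+1)^{-d}|A|$ defective cells. Markov's inequality, with $\theta$ large, completes the proof. $\square$

### 4.3. The number of contacts

Write $F=F_{k-1}$. Let $G$ consist of $H$ and all cells met by a curve that lies in $B_4\cap V_s$ for some $s\in W_{k+1}$ and ends in $[H]$.

The *closure* of a connected set of cells is obtained by repeatedly adding adjacent bad cells. Call $x\in\mathbb Z^d\cap B_6$ a *contact* if the closure of $x^{+(b+1)}$ meets both $F$ and $G$.

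Below, constants $C_*$ may depend on $N,T,p,\sigma,\delta$, but not on $L$. Constants $C$ still depend only on $d$.

**Lemma 4.3.** *Choose the parameters as in Lemma 4.2, with $\kappa=\kappa(d)$ small enough. Then, for large $L$,*
$$\mathbf E\big[\#\{\text{contacts}\};\ F_{k+1}\cap H=\varnothing\big]\le C_* .$$

*Proof.* Call a route *successful* if it ends in $[H]$ with dash $k+1$. On the event in the statement there is no successful route. We will create one near a contact, in such a way that every successful route reveals where the modification was made.

*Step 1: hulls.* Start from the closure $\Gamma$ of $x^{+(b+1)}$. If $\Gamma^{+4}$ meets $H$ but $\Gamma$ does not, join $\Gamma$ to $H$ by adding at most four cells, and take the closure. Do the same for $\Sigma_0$, and repeat while possible. Each operation is performed at most once.

Call the result the *hull* of $x$. It is connected, and all but at most $C_0=(2b+3)^d+8$ of its cells are bad. Since it equals its closure,
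$$u\in\Gamma^{+b}\text{ is defective}\quad\Longrightarrow\quad u^{+b}\subset\Gamma.\tag{4.2}$$
In particular, a long path that touches $[\Gamma^{+b}]$ has its whole footprint in $\Gamma$.

For a fixed $\Gamma$ with $m$ cells, let $\omega_\Gamma$ consist of the paths touching $[\Gamma]$ and the ports in $\Gamma$. Let $\mathcal B_\Gamma$ be the event that all but at most $C_0$ cells of $\Gamma$ are bad for $\omega_\Gamma$ alone. If $\Gamma$ is a hull, then $\mathcal B_\Gamma$ occurs by (4.2). By Lemma 4.2,
$$\mathbf P(\mathcal B_\Gamma)\le2^m\kappa^{m-C_0}.\tag{4.3}$$
At most $C^m$ connected sets of size $m$ contain a given cell. So for small $\kappa$ hulls are finite, and those with more than $L/\sqrt d$ cells contribute at most $C_*L^de^{-cL}$ to the expectation. The remaining hulls lie in $B_7$.

*Step 2: an entrance and an exit.* Suppose that $\Gamma\subset B_7$ is the hull of a contact. If $\Gamma$ meets $\Sigma_0$, choose $z\in\Gamma\cap\Sigma_0$ and put $j=0$ and $y'=z$.

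Otherwise, some route starts outside $[\Gamma^{+3}]$ and reaches $[\Gamma]$ by dash $k-1$. Stop it at its first point $y$ in $[\Gamma^{+3}]$. By (4.2), a wait that meets $[\Gamma^{+3}]$ lies entirely in $[\Gamma]$. Hence $y$ belongs to a dash, say dash $j\le k-1$, and the preceding waits use ports outside $\Gamma$.

The point $y$ lies in a cell $u$ at distance $3$ from $\Gamma$. This cell is not defective, and no long path touches $[u^{+1}]$. Let $y'$ be the point supplied by looseness, and choose $z\in\Gamma$ at distance $3$ from $u$.

The exit is defined in the same way. If $\Gamma$ meets $H$, choose $\hat z\in\Gamma\cap H$ and put $\hat y'=\hat z$. Otherwise take a curve from $[\Gamma]$ to $[H]$ as in the definition of $G$, and let $\hat y$ be its last point in $[\Gamma^{+3}]$. Define $\hat y'$ and $\hat z$ from $\hat y$ as above.

There are at most $C_*m^2$ possible values of $\chi=(j,z,y',\hat z,\hat y')$. Let $\mathcal A_{\Gamma,\chi}$ be the event that there is no successful route, $\Gamma$ is the hull of a contact, and $\chi$ can be obtained in this way.

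*Step 3: the modification.* For fixed $\Gamma$ and $\chi$, perform three operations.

(a) Delete $\omega_\Gamma$. Declare $(z,i)$ and $(\hat z,i)$ ports for all $i<N$.

(b) Seal the cells of $\Gamma^{+2}\setminus\Gamma^{+1}$.

(c) For each path starting in $[z^{+5}]\cup[\hat z^{+5}]$, resample its portions in gaps $j$ and $k$ from their conditional law under $\mu'$, given the rest of the path.

The outcome prescribed in (a) has probability at least $C^{-m}p^{2N}$. Operation (c) preserves the law of the Poisson process. Together with (4.1), this shows that the modified configuration has density at most $C_*C^m$ with respect to $\mathbf P$. It is also independent of $\omega_\Gamma$.

Call the resampling *favorable* if the balls of the resampled paths avoid the following sets:

- in gap $j$: the point $y'$ during the first half, the segment $[y',z]$ at the midpoint, and $z$ during the second half;
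- in gap $k$: the point $\hat z$, the segment $[\hat z,\hat y']$ and the point $\hat y'$, at the corresponding times.

On $\mathcal A_{\Gamma,\chi}$, the resampling is favorable with conditional probability at least $1/C_*$. Indeed, by (4.2) at most $C/\sigma$ paths are resampled, and all are short. At the ends of the two gaps, each is at distance at least $r+\sigma$ from the point it must avoid at that time. As $d\ge2$, its endpoints can be joined by a path of speed at most $C/\tau$ that meets the requirements with margin $\sigma$. A Brownian bridge stays within $\sigma/2$ of this path with probability at least $1/C_*$. By (H1), passing from $\mu$ to $\mu'$ costs at most a factor $2$ per path.

*Step 4: locating the modification.* Suppose that $\mathcal A_{\Gamma,\chi}$ occurs and the resampling is favorable. We first exhibit a successful route.

Follow the old route to $y$ and move to $y'$, or start at $y'=z$ if $z\in\Sigma_0$. Cross to $z$ at the midpoint of gap $j$, and remain there until window $k$. The intermediate dashes are single points, allowed by (H3). Use dash $k$ to reach $\hat z$ through the vacant set $[\Gamma]$. Cross to $\hat y'$ in gap $k$. Finally, unless $\hat z\in H$, move to $\hat y$ and follow the old curve to $[H]$.

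This route is vacant. The old portions and the segments $[y,y']$ and $[\hat y',\hat y]$ are at distance at least $2.9$ from $[\Gamma]$, so the guards do not affect them. Paths that were not resampled do not touch $[z^{+4}]\cup[\hat z^{+4}]$.

We next claim that every successful route starts in a cell of $\Gamma^{+10}$ or uses a port there. Suppose one does neither. Its ports are then old ports. Its waits are at distance at least $6$ from $[\Gamma]$, where no deleted or resampled path originally covered anything. Its dashes start outside the sealed layer and cannot cross it, so they were also vacant originally. It was therefore a successful route before the modification, which is impossible.

For any configuration with a successful route, select by a fixed rule a set $\mathcal Z$ consisting of the starting cell and the port cells of one such route. Put $\mathcal Z=\varnothing$ if there is none. Then $|\mathcal Z|\le N$, and we have shown that $\mathcal Z$ meets $\Gamma^{+10}$ after a favorable modification.

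The event $\mathcal A_{\Gamma,\chi}$ is contained in $\mathcal B_\Gamma$, which is independent of the modified configuration. Hence
$$\mathbf P(\mathcal A_{\Gamma,\chi})\le C_*C^m\,\mathbf P(\mathcal B_\Gamma)\,\mathbf P(\mathcal Z\cap\Gamma^{+10}\ne\varnothing).$$
For any given $\mathcal Z$, at most $NC^m$ connected sets $\Gamma$ of size $m$ satisfy $\mathcal Z\cap\Gamma^{+10}\ne\varnothing$. Each is the hull of at most $m$ contacts. Summing over $\Gamma$ and $\chi$ and using (4.3) bounds the remaining expectation by
$$C_*\sum_{m\ge1}m^3(C\kappa)^m .$$
Since $C$ depends only on $d$, the sum converges for small $\kappa=\kappa(d)$. $\square$

### 4.4. Completing the proof of Proposition 4.1

Reveal the ports, the set $F$, and the paths of $\omega$ that touch $[F^{+b}]$. For each finite $A$, the event $\{F=A\}$ is determined by the ports and the paths touching $[A^{+b}]$. To see this, stop a route when one of its dashes first meets a cell outside $A$. The stopped route lies in $[A^{+b}]$, since waits have supremum diameter at most $9$.

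Consequently, the unrevealed paths are conditionally Poisson with intensity at most $\mu$. Add independent paths to them to obtain a process $\omega'$ whose conditional intensity is exactly $\mu$.

Let $U$ be the union of $F^{+b}$ and the footprints of the revealed paths. For a configuration $\xi$, let $G'(\xi)$ consist of $H$ and the cells met by curves in $B_4\setminus[U]$ that end in $[H]$ and are vacant for $\xi$ at a time in $W_{k+1}$. Put
$$Y(\xi)=U\cap G'(\xi)^{+1}.$$
This set decreases when paths are added.

Every $x\in Y(\omega')$ is a contact. Indeed, $G'(\omega')\subset G$, because revealed balls stay in $[U]$. Also, $x$ lies either in $F^{+(b+1)}$ or in the footprint of a long path touching $[F^{+b}]$. In both cases the closure of $x^{+(b+1)}$ meets $F$.

Let $\mathcal E$ be the event that no curve in $B_4$ from $[U]$ to $[H]$ is vacant at a time in $W_{k+1}$. Its conditional probability for $\omega'$ is at most $1-q(F,H)$.

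Write $\omega'_S$ for $\omega'$ with the cells of $S$ sealed, using the same reserve of guards for all $S$. Sealing $Y(\omega')$ produces $\mathcal E$, as one sees by considering the last point of a curve in $[U]$. Choose a minimal $S\subset Y(\omega')$ with $\omega'_S\in\mathcal E$.

We claim that $S\subset Y(\omega'_S)$. For $z\in S$, minimality gives a curve from $[U]$ to $[H]$ that is vacant in $\omega'_{S\setminus\{z\}}$. We may assume that only its first point lies in $[U]$. Consider its last point covered by the guards added at $z$. Either this point lies in $[H]$, or the remainder of the curve avoids $[U]$ and is vacant in $\omega'_S$. In both cases $z\in G'(\omega'_S)^{+1}$.

Using (4.1) and the fact that a set of size at most $n$ has at most $2^n$ subsets, we obtain, conditionally on the revealed data,
$$\begin{aligned}
\mathbf P\big(|Y(\omega')|\le n\big)&\le\sum_{|S|\le n}\mathbf P\big(\omega'_S\in\mathcal E,\ S\subset Y(\omega'_S),\ |Y(\omega'_S)|\le n\big)\\
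&\le C^n\big(1-q(F,H)\big).
\end{aligned}$$
Together with Lemma 4.3 and Markov's inequality, this proves the proposition with
$$\varphi(\eta)=\inf_{n\ge1}\big(C^n\eta+C_*/n\big).\qquad\square$$

## 5. Evading detection

In this section we prove Theorem 1.1. Put $K=2K_0$ and $N=302K$. Take $T,\delta,p$ from Proposition 4.1, and let $\tau=T/N$. The scale $L$ and the intensity $\lambda>\lambda_{\rm c}$ will be chosen last.

We consider routes over all positive times, with source $[\mathbb Z^d\cap B(0,L/5)]\times W_0$ and domains
$$D_j=\{x:\ |x_1-jL/K|\le20L,\ \ |x_i|\le20L\text{ for }i\ge3\}.$$
These domains move at linear speed, so the target leaves behind the nodes it has already met.

To each *site* $(n,m)\in\mathbb Z_+\times\mathbb Z$ associate the point $x_{n,m}=(nL,mL,0,\dots,0)$. The site is *reached* if $F_{nK}$ contains at least $\sqrt L$ cells of $B(x_{n,m},L/5)$. The site $(0,0)$ is always reached. The *successors* of $(n,m)$ are $(n+1,m\pm1)$.

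Let $i_n=\max(n-300,0)K$ and $I_n=[i_n\tau,i_n\tau+T]$. The *block* of $(n,m)$ is
$$\big(x_{n,m}+[-30L,30L]^d\big)\times I_n .$$
A path *hits* a block if its ball meets it. A path is *wild* if it hits two blocks whose sites are at supremum distance more than $200$, and *tame* otherwise. A site is *spoiled* if a wild path hits its block.

**Lemma 5.1.** *For large $L$, if the sites of a finite set $S$ have mutual distances more than $100$, then*
$$\mathbf P(\text{all sites of $S$ are spoiled})\le e^{(1-L)|S|}.$$

*Proof.* Blocks whose sites are at distance $j>100$ are separated by at least $2jL/5$ in space, and their times differ by at most $Cj$. A Brownian path that has just hit one of them therefore hits the other with probability at most $Ce^{-cjL^2}$. The sum of these bounds over all distant blocks is at most $\beta=e^{-cL^2}$.

The paths hitting a given block have measure at most $CL^d$. A wild one among them also hits a block at distance more than $100$. By the strong Markov property, the wild ones have measure at most $CL^d\beta$.

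Let $n(w)$ be the number of blocks of $S$ hit by $w$. The same argument gives $\mu(n(w)\ge a)\le C|S|L^d\beta^{a-1}$. Thus, for large $L$,
$$\int_{\rm wild}\big(e^{Ln(w)}-1\big)\,d\mu\le|S|.$$
The Laplace functional and Markov's inequality give the result. $\square$

Let $\mathcal F_n$ be generated by all wild paths, the tame paths hitting a block with first index less than $n-300$, and the ports of index less than $i_n$. Up to dash $(n+1)K$, every route stays in blocks with first index at most $n$. Hence the set of space–time points at which dash $i_n$ can start is $\mathcal F_n$-measurable when $n>300$.

**Lemma 5.2.** *For every $\varepsilon>0$ there are arbitrarily large $L$, and for each of them a $\lambda>\lambda_{\rm c}$, such that, on the event that $(n,m)$ is not spoiled,*
$$\mathbf P\big((n,m)\text{ is reached and one of its successors is not}\mid\mathcal F_n\big)\le\varepsilon .$$

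*Proof.* Condition on $\mathcal F_n$. If $n>300$, restart the routes at dash $i_n$, using its possible starting points as the source. Translate $x_{n,m}$ to the origin and $I_n$ to $[0,T]$, but keep the original indices. We check the hypotheses of Proposition 4.1 for $nK<k<(n+1)K$.

No revealed path hits the block of $(n,m)$, and the unrevealed paths form a Poisson process. Under $\mu$, a path contained in $B_{10}$ during $I_n$ continues forward and backward as a Brownian motion. With probability at least $1-2\beta\ge1/2$, it hits no block at distance more than $100$ from $(n,m)$. It is then tame and unrevealed. This gives (H1).

The source is the original one if $n\le300$, and it misses $B_{10}$ otherwise. This gives (H2). Condition (H3) holds once $L/K\ge4$. Restarting does not change the sets $F_j$ inside $B_6$.

Let $x'$ be the point associated with one successor. Take $K_0$ auxiliary layers, independent of everything. Let $H_{K_0}$ be the set of cells meeting $B(x',L/20)$, and define recursively
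$$H_{a-1}=H_a\cup\{z:\text{ layer $a$ has a vacant curve in $B_4$ from $[z^{+b}]$ to $[H_a]$}\}.$$
Put
$$e_a=\mathbf P\big((n,m)\text{ is reached},\ F_{nK+2a}\cap H_a=\varnothing\mid\mathcal F_n\big).$$
A chain in $B_4$ from $F_{nK}$ to $B(x',L/20)$ forces $F_{nK}$ to meet $H_0$. If $L$ and $\lambda$ are given by Proposition 3.1, we therefore have $e_0\le\eta$.

Layer $a$ is independent of the routes and of $H_a$. Given these, and given that $F_{nK+2a-2}$ misses $H_a$, it also misses $H_{a-1}$ with probability $1-q(F_{nK+2a-2},H_a)$. Split according to whether this probability exceeds $\eta'$, and apply Proposition 4.1 conditionally on $H_a$. We obtain
$$e_a\le e_{a-1}/\eta'+\varphi(\eta')\qquad\text{for every }\eta'>0 .$$
Neither $K_0$ nor $\varphi$ depends on $\eta$, $L$ or $\lambda$. Hence $e_{K_0}\le\varepsilon/2$ if $\eta$ is small enough.

Finally, suppose that $F_{(n+1)K}$ meets $H_{K_0}$. Then a route crosses the annulus of radii $L/10$ and $L/6$ around $x'$. By the choice of the $D_j$, at most $22K$ of its waits meet this annulus, and each has bounded diameter. Its dashes therefore meet at least $cL\ge\sqrt L$ cells of $B(x',L/5)$, so the successor is reached. $\square$

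*Proof of Theorem 1.1.* Call a site *closed* if it is spoiled, or if it is reached and one of its successors is not. Call it *open* otherwise. The state of $(n,m)$ is $\mathcal F_{n+301}$-measurable.

A route travels a distance at most $CNL$ during $I_n$, and a tame path hits only blocks within distance $200$ of each other. Hence there is $m_1=m_1(d)>100$ such that, given $\mathcal F_n$, the states of sites $(n,m)$ at mutual distances at least $m_1$ are independent.

Let $S$ be a finite set of sites whose first indices agree modulo $301$ and whose second indices agree modulo $m_1$. Condition on the wild paths, and then successively on the $\mathcal F_n$. Lemmas 5.1 and 5.2 give
$$\mathbf P(\text{all sites of $S$ are closed})\le\sum_{S'\subset S}e^{(1-L)|S'|}\varepsilon^{|S\setminus S'|}=\big(e^{1-L}+\varepsilon\big)^{|S|}.$$
Every finite set of sites has such a subset containing at least a fraction $1/(301m_1)$ of its elements. Choose $\varepsilon$ small, and then $L$ large and $\lambda>\lambda_{\rm c}$ as in Lemma 5.2. By Lemma A.4, with positive probability there is an infinite oriented path of open sites from $(0,0)$. All its sites are reached, so there are routes with arbitrarily many dashes.

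For fixed ports, the existence of such routes is a decreasing event in the nodes. So is the event that $B(0,L)$ is vacant throughout $W_0$, which has positive probability. By Harris's inequality, the two occur together with positive probability. Each route can then be extended backward to start from the origin at time $0$.

Write an extended route as $(\gamma(u),t(u))_{0\le u\le1}$. The vacant space–time set is open, so the curve stays vacant when $t(u)$ is replaced by $t(u)+\zeta u$ with $\zeta>0$ small. The new curve is the graph of a continuous function starting at the origin. Thus $\rho(\lambda)>0$, and $\lambda_{\rm t}\ge\lambda>\lambda_{\rm c}$.

The trajectories constructed satisfy $h_1(s)\ge Ls/(K\tau)-22L$. Since $K\tau$ is fixed and $L$ can be arbitrarily large, the second assertion follows. $\square$

## Appendix: Standard results

Harris's inequality states that decreasing events of a Poisson process are positively correlated [14, Theorem 20.4]. The Efron–Stein inequality [4] states that $\operatorname{Var}Z\le\sum_i\mathbf E(Z-Z_i)^2$ whenever $Z$ is a function of independent coordinates and $Z_i$ does not depend on coordinate $i$.

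**Lemma A.1 (Fock space identity).** *Let $\Pi$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. Obtain $\Pi'$ by moving its points independently with a symmetric Markov kernel $P$. For bounded $f$ there are $f_k\in L^2((\mathbb R^d)^k)$, not depending on $P$, such that*
$$\mathbf Ef(\Pi)f(\Pi')=\sum_{k\ge0}\frac{\lambda^k}{k!}\langle f_k,P^{\otimes k}f_k\rangle .$$

Here $f_k$ is the expected $k$th difference of $f$ under the addition of points. This is [14, Theorem 18.6], applied to the Poisson process of pairs of initial and final positions.

**Lemma A.2 (Schramm–Steif inequality [17]).** *Let $f$ be a square integrable function of finitely many independent variables, determined by an algorithm of revealment $q$. Its Hoeffding components satisfy $\|f^{(k)}\|^2\le kq\|f\|^2$ for $k\ge1$.*

*Proof.* The proof for bits in [17] applies, as follows. Write $g=f^{(k)}=\sum_{|S|=k}g_S$. Let $\mathcal G$ be the information obtained by the algorithm, and let $J$ be the set of variables it examines.

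Given $\mathcal G$, the function $g$ has constant part $\mathbf E[g\mid\mathcal G]$ and degree $k$ part $\sum_{S\cap J=\varnothing}g_S$. By orthogonality,
$$\|\mathbf E[g\mid\mathcal G]\|^2\le\sum_S\|g_S\|^2\,\mathbf P(S\cap J\ne\varnothing)\le kq\|g\|^2 .$$
Now apply Cauchy–Schwarz to $\|g\|^2=\mathbf E\big[f\,\mathbf E[g\mid\mathcal G]\big]$. $\square$

**Lemma A.3 (One-arm bound).** *At $\lambda=\lambda_{\rm c}$, we have $\pi(n)\ge cn^{-d}$.*

*Proof.* Consider the translates by $(2n+1)\mathbb Z^d$ of the event defining $\pi(n,3n)$. Their range of dependence does not depend on $n$, and an unbounded vacant component produces an infinite path of translates that occur. Counting paths shows that $\pi(n,3n)\ge c$ for every $\lambda<\lambda_{\rm c}$. By continuity this also holds at $\lambda_{\rm c}$. Finally, $\pi(n,3n)\le|\Lambda_n|\,\pi(n)$. $\square$

**Lemma A.4 (Contour bound; see [9, Section 10]).** *There is $\varepsilon_0>0$ with the following property. Suppose that, for every finite set $S$ of sites, all sites of $S$ are closed with probability at most $\varepsilon_0^{|S|}$. Then, with positive probability, there is an infinite path of open sites from $(0,0)$ with steps $(1,\pm1)$.*

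## References

[1] Ahlberg, D., Broman, E., Griffiths, S. and Morris, R. (2014). Noise sensitivity in continuum percolation. *Israel J. Math.* **201** 847–899.

[2] Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* **63** 817–835.

[3] Baldasso, R. and Teixeira, A. (2018). How can a clairvoyant particle escape the exclusion process? *Ann. Inst. Henri Poincaré Probab. Stat.* **54** 2177–2202.

[4] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[5] Broman, E., Garban, C. and Steif, J. E. (2013). Exclusion sensitivity of Boolean functions. *Probab. Theory Related Fields* **155** 621–663.

[6] Deshayes, A. and Marchand, R. (2026). The contact process can survive on a slightly subcritical dynamical percolation cluster. arXiv:2602.19794.

[7] Duminil-Copin, H., Raoufi, A. and Tassion, V. (2019). Sharp phase transition for random-cluster and Potts models via decision trees. *Ann. of Math.* **189** 75–99.

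[8] Duminil-Copin, H., Sidoravicius, V. and Tassion, V. (2016). Absence of infinite cluster for critical Bernoulli percolation on slabs. *Comm. Pure Appl. Math.* **69** 1397–1411.

[9] Durrett, R. (1984). Oriented percolation in two dimensions. *Ann. Probab.* **12** 999–1040.

[10] Garban, C. and Vanneuville, H. (2019). Exceptional times for percolation under exclusion dynamics. *Ann. Sci. Éc. Norm. Supér.* **52** 1–57.

[11] Gracar, P. (2026). Motion helps the contact process: survival below the percolation threshold on Poisson Brownian motions. arXiv:2608.24830.

[12] Grimmett, G. R. and Marstrand, J. M. (1990). The supercritical phase of percolation is well behaved. *Proc. Roy. Soc. London Ser. A* **430** 439–457.

[13] Last, G., Peccati, G. and Yogeshwaran, D. (2021). Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180.

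[14] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[15] Meester, R. and Roy, R. (1996). *Continuum Percolation*. Cambridge Univ. Press.

[16] Peres, Y., Sinclair, A., Sousi, P. and Stauffer, A. (2013). Mobile geometric graphs: Detection, coverage and percolation. *Probab. Theory Related Fields* **156** 273–305.

[17] Schramm, O. and Steif, J. E. (2010). Quantitative noise sensitivity and exceptional times for percolation. *Ann. of Math.* **171** 619–672.

[18] Sidoravicius, V. and Stauffer, A. (2015). Phase transition for finite-speed detection among moving particles. *Stochastic Process. Appl.* **125** 362–370.

[19] Stauffer, A. (2015). Space–time percolation and detection by mobile nodes. *Ann. Appl. Probab.* **25** 2416–2461.

[20] van den Berg, J., Meester, R. and White, D. G. (1997). Dynamic Boolean models. *Stochastic Process. Appl.* **69** 247–257.
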